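# A counting proof of the Brodskiy–Dydak–Lang theorem on wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H\ne1$ be a finite group and $G$ a finitely generated group. Brodskiy, Dydak and Lang proved that $H\wr G$ has Assouad–Nagata dimension at most one if $G$ has at most linear growth, and infinite dimension otherwise. We prove this directly from the definitions, by three short counting arguments. The proof uses no topology, no structure theory of groups and no external theorem. It also sharpens the original upper bounds on the dimension control functions.

## 1. Introduction

Let $\gamma(r)$ be the number of elements in a closed ball of radius $r$ in $G$. Let $W=H\wr G$, and let $K$ be the kernel of $W\to G$, with the metric induced from $W$.

**Theorem** (Brodskiy–Dydak–Lang [2, Theorem 5.1 and Corollary 5.2]). *Let $H\ne1$ be finite and let $G$ be finitely generated.*

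*(a) If $\gamma$ is not bounded by a linear function, then $\dim_{AN}W=\dim_{AN}K=\infty$.*

*(b) If $\gamma$ is bounded by a linear function, then $\dim_{AN}W=\dim_{AN}G\le1$ and $\dim_{AN}K=0$.*

### Previous proofs

Nowak [7] proved infinite dimensionality for certain amenable $G$, using Følner functions and property A.

The proof of (a) in [2] maps high-dimensional grids into $K$. It then applies a lattice lemma derived from the separation theorem for the solid cube, a form of Brouwer's fixed point theorem.

The proof of (b) in [2] uses Gromov's polynomial growth theorem and Bass's formula to show that $G$ is virtually cyclic. It then estimates word lengths coset by coset and applies a Hurewicz-type theorem. The first step can be replaced by the elementary proofs of virtual cyclicity due to Justin [6], Wilkie and van den Dries [9], or Tointon and Yadin [8]. For the lamplighter group over $\mathbb Z$, Erschler and Mitrofanov [4, §4] describe explicit partitions.

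In 2026, Gartland, Randrianantoanina and Randrianarivony [5] characterized the metric spaces whose lamplighter space has finite Nagata dimension. Their more general argument passes through the Ding–Lee–Peres theorem on Markov type in one direction, and through snowflake embeddings into products of trees in the other. Their characterization gives finiteness of the dimension rather than the value $1$.

### What is new

The contribution is a complete elementary proof of the Theorem, in Sections 3 and 4. It makes the following replacements.

| In [2] | Here |
|---|---|
| Separation theorem, lattice lemma, construction of grids | One double count (Lemma 1) |
| Coset calculations, Hurewicz-type theorem | A walk around a spanning tree (Lemma 2) |
| Theorems of Gromov and Bass, virtual cyclicity | Four disjoint balls (Lemma 3) |

The proof also removes a factor of order at least $r$ from the upper bounds on control functions in [2]. This determines the optimal control function whenever $G$ has finite Assouad–Nagata dimension (Section 5).

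The individual ideas have precedents.

- Using the lamps in a ball as independent coordinates comes from [2].
- Dranishnikov and Sapir [3, §3.1] obstruct colourings of binary cubes by showing that sets of small diameter expand. They count edges between layers within an induction on the diameter. Lemma 1 does that count once, on a whole colour class, with no induction.
- Walking around a spanning tree is the standard estimate for a travelling salesman tour.
- The four-ball packing is due to Benjamini, Finucane and Tessera [1, §4], who also note its relevance to linear growth.

## 2. Definitions

**Dimension.** An *$r$-chain* in a metric space is a finite sequence in which consecutive points are at distance at most $r$. An *$(r,D)$-colouring* is a colouring of the points such that the two ends of every monochromatic $r$-chain are at distance at most $D$.

We have $\dim_{AN}X\le n$ if there is a constant $C$ such that, for every $r>0$, the space $X$ has an $(r,Cr)$-colouring with $n+1$ colours. This property passes to subspaces and is bi-Lipschitz invariant, so the choice of finite generating sets is irrelevant. Our metrics are integer-valued, so it suffices to consider integers $r\ge1$.

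The definition in [2] uses covers by $n+1$ sets with Lebesgue number at least $r$, and gives the same dimension. Indeed, the $r$-neighbourhoods of the colour classes of a $(3r,D)$-colouring form such a cover, with $r$-components of diameter at most $D+2r$. Conversely, given such a cover at scale $2r$, colour each point by a member that contains it.

**The wreath product.** An element of $W$ is a pair $(f,g)$. Here $f\colon G\to H$ is a finitely supported configuration of *lamps*, and $g\in G$ is the *cursor*. We generate $W$ by $H\setminus\{1\}$ together with a finite symmetric generating set of $G$. The distance $d$ between two elements is then the least number of *moves* leading from one to the other, where a move either

- takes the cursor along an edge of the Cayley graph of $G$, or
- changes the lamp at the cursor to any other value.

The kernel $K$ consists of the elements with cursor $1$. The cursor map $W\to G$ is $1$-Lipschitz, and $g\mapsto(1,g)$ embeds $G$ isometrically in $W$. We write $B(g,r)$ for closed balls in $G$.

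## 3. Proof of (a)

**Lemma 1.** *If $K$ has a $(4r+2,D)$-colouring with $m$ colours, then*
$$\gamma(r)\le D+m(D+1).$$

*Proof.* Put $N=\gamma(r)$ and fix $u\in H\setminus\{1\}$. Let $Q\subseteq K$ consist of the configurations with values in $\{1,u\}$ that are supported in $B(1,r)$. Thus $Q$ is an $N$-dimensional binary cube. Let $\rho$ be its Hamming distance. Each move changes at most one lamp, and any lamp in $B(1,r)$ can be changed by a round trip of at most $2r+1$ moves. Hence
$$\rho\le d\le(2r+1)\rho\qquad\text{on }Q.\tag{1}$$

Choose a monochromatic set $X\subseteq Q$ with $|Q|\le m|X|$. Join two points of $X$ if their Hamming distance is at most $2$, and choose a root in each component of the resulting graph. Let $c(x)$ be the root of the component of $x$. By (1), paths in this graph are monochromatic $(4r+2)$-chains, so
$$\rho(x,c(x))\le d(x,c(x))\le D.$$

From each $x\in X$, draw an arrow to every cube neighbour $y\in Q$ with $\rho(y,c(x))=\rho(x,c(x))+1$. We count the arrows in two ways.

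- Each $x\in X$ sends exactly $N-\rho(x,c(x))\ge N-D$ arrows.
- Each $y\in Q$ receives at most $D+1$ arrows. Indeed, the senders are within Hamming distance $2$ of one another, so they share a root $c$. Each sender is a neighbour of $y$ that is closer to $c$ than $y$ is. The number of such neighbours is $\rho(y,c)\le D+1$.

Therefore
$$|X|(N-D)\le|Q|(D+1)\le m|X|(D+1).$$
Dividing by $|X|$ proves the lemma. ∎

If $\dim_{AN}K<\infty$, then Lemma 1 applies for every $r$ with $D=C(4r+2)$, where $C$ and $m$ are fixed. So $\gamma$ is bounded by a linear function. Since $K\subseteq W$, this proves (a). ∎

## 4. Proof of (b)

**Lemma 2.** *If all cursors of an $r$-chain in $W$ lie within distance $D$ of the first cursor $g$, then the ends of the chain are at distance at most $4\gamma(D+r)$.*

*Proof.* Each step of the chain takes at most $r$ moves, so it changes only lamps in the ball $B=B(g,D+r)$. This ball is connected in the Cayley graph. To go from the first element of the chain to the last, start at $g$ and walk around a spanning tree of $B$, traversing each edge twice. Set each lamp to its final value on the way, and then walk along the tree to the final cursor. This takes at most $2|B|+|B|+|B|$ moves. ∎

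**Lemma 3.** *If $G$ is infinite and $\gamma$ is bounded by a linear function, then there are a map $p\colon G\to\mathbb Z$ and a constant $R$ such that*
$$\bigl|\,d(g,h)-|p(g)-p(h)|\,\bigr|\le R\qquad\text{for all }g,h\in G.$$

*Proof.* The Cayley graph contains a bi-infinite geodesic $L=(\ell_t)_{t\in\mathbb Z}$. To obtain one, translate longer and longer geodesic segments so that their midpoints are at $1$, and use local finiteness to pass to a diagonal subsequence.

There is an integer $k\ge0$ with
$$\gamma(3k+1)<4\gamma(k).\tag{2}$$
Otherwise each substitution $k\mapsto3k+1$, which triples $2k+1$, would multiply the ratio $\gamma(k)/(2k+1)$ by at least $4/3$. But this ratio is bounded.

Put $s=2k+1$. We claim that every vertex is at distance less than $s$ from $L$. If not, then by connectedness some vertex $x$ is at distance exactly $s$ from $L$, say $d(x,\ell_t)=s$. The four points
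$$x,\quad \ell_{t-s},\quad \ell_t,\quad \ell_{t+s}$$
are pairwise at distance at least $s$. Their $k$-balls are therefore disjoint, and all four lie in $B(\ell_t,3k+1)$. This contradicts (2).

Now choose $p(g)$ with $d(g,\ell_{p(g)})<s$, and take $R=2s$. ∎

*Proof of (b).* If $G$ is finite, then so are $W$ and $K$, and all three dimensions are $0$. Suppose that $G$ is infinite, and take $p$ and $R$ from Lemma 3. Given $r\ge1$, colour $(f,g)\in W$ by the parity of the integer
$$\left\lfloor \frac{p(g)}{r+R}\right\rfloor .$$

In one step of an $r$-chain, $p(g)$ changes by at most $r+R$, so this integer changes by at most $1$. Along a monochromatic $r$-chain it is therefore constant. Hence all cursors of such a chain lie within $r+2R$ of the first one. By Lemma 2, the ends of the chain are at distance at most $4\gamma(2r+2R)=O(r)$. Thus $\dim_{AN}W\le1$.

Since $G$ contains $1$-chains with arbitrarily distant ends, $\dim_{AN}G\ge1$. As $G$ embeds isometrically in $W$, both dimensions equal $1$.

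Finally, Lemma 2 with $D=0$ shows that the ends of every $r$-chain in $K$ are at distance at most $4\gamma(r)=O(r)$. So $\dim_{AN}K=0$. ∎

This completes the proof of the Theorem.

## 5. Two complements

**Infinite lamp groups.** Part (a) holds for every finitely generated $H\ne1$, as it does in [2]. Use a finite generating set of $H$ in place of $H\setminus\{1\}$, and let $u$ in Lemma 1 be a nontrivial generator. Inequality (1) and the rest of the proof are unchanged.

**Optimal control functions.** Let $\Delta^n_X(r)$ be the least $D$ for which $X$ has an $(r,D)$-colouring with $n+1$ colours, or $\infty$ if there is none. Two nondecreasing functions $\varphi,\psi$ are *weakly equivalent* if, for some $\lambda\ge1$, we have $\varphi(r)\le\lambda\psi(\lambda r+\lambda)+\lambda$ for all $r$, and likewise with $\varphi$ and $\psi$ exchanged.

**Corollary.** *Let $H\ne1$ be finite and let $G$ be finitely generated. For all integers $n\ge0$ and $r\ge1$,*
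$$\Delta^n_W(4r+2)\ \ge\ \Delta^n_K(4r+2)\ \ge\ \frac{\gamma(r)+1}{n+2}-1,
\qquad \Delta^n_K(r)\le4\gamma(r).$$
*If $\Delta_G^n(r)$ is finite, then also*
$$\Delta^n_W(r)\le4\gamma\bigl(\Delta^n_G(r)+r\bigr).$$
*In particular, $\Delta^n_K$ is weakly equivalent to $\gamma$ for every $n$, and $\Delta^n_W$ is weakly equivalent to $\gamma$ for every $n\ge\dim_{AN}G$.*

*Proof.* The lower bound is Lemma 1 with $m=n+1$. The upper bound for $K$ is Lemma 2 with $D=0$.

For $W$, take an $(r,D)$-colouring of $G$ with $n+1$ colours and $D=\Delta^n_G(r)$. Give each element of $W$ the colour of its cursor. The cursors of a monochromatic $r$-chain form a monochromatic $r$-chain in $G$, so they all lie within $D$ of the first one. Now apply Lemma 2. ∎

The corresponding upper bounds in [2, Theorems 4.2 and 4.5] have additional factors of order $r$ and $\Delta^n_G(r)+r$, respectively. The weak equivalence for $W$ is stated there for groups of exponential growth [2, Corollary 4.6]. The Corollary needs no growth assumption. For example, for $n\ge k\ge1$ the optimal $n$-dimensional control function of $H\wr\mathbb Z^k$ has order $r^k$, whereas the bounds of [2] place it between $r^k$ and $r^{k+1}$.
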